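\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof of the triangulation theorem for adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"ubner and Temkin proved that a fiber of a smooth adic curve over an algebraically closed affinoid field of any rank splits into henselian discs and annuli once finitely many points are removed. We give a short proof, which includes a proof of their deep input, the uniformization of one-dimensional valued fields. An ultrapower reduces uniformization to the case of a maximal ground field, where it follows from Riemann's inequality. Hensel's lemma and the compactness of the constructible topology then yield the triangulation.
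\end{abstract}

\maketitle

\section{Introduction}
This paper gives a simple proof of the semistable reduction theorem for adic curves, due to H\"ubner and Temkin \cite[\S4.7]{HT}. Let $X_s$ be a fiber of a smooth adic curve over an algebraically closed affinoid field $k$. The theorem says that any finite set of classical and divisorial points of $X_s$ can be enlarged to a \emph{triangulation}, that is, a finite set of such points whose complement is a disjoint union of henselian discs and annuli. If the given set already contains a triangulation, there is a smallest such enlargement.

The depth of the theorem lies in a statement about fields: a valued function field $K/k$ in one variable is unramified over $k(t)$ for a suitable $t$. The hardest case is that of an immediate extension $K/k$. Our main observation is that this case need not be studied at all. A maximal immediate extension $k'$ of $k$ embeds into an ultrapower of $k$, so one can form the compositum $k'K$ in the corresponding ultrapower of $K$. The extension $k'K/k'$ cannot be immediate, and a dimension count uniformizes it. The outcome is a finite list of equations and inequalities. It therefore holds at some index of the ultrapower, and there it uniformizes $K/k$.

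\subsection{Motivation}
In rank one, the analytic approach to semistable reduction goes back to Bosch--L\"utkebohmert \cite{BL} and van der Put \cite{Put}, and the language of triangulations is due to Ducros \cite{Duc}. In arbitrary rank, triangulations have been obtained in two ways.

The proof in \cite{HT} quotes the uniformization of valued fields from \cite[Theorem~2.1.8]{Tem}. There it is reduced, by induction on the rank and decompletion, to a long study of complete fields of rank one. It also follows from Kuhlmann's theorems on stability and henselian rationality \cite{Ku1,Ku2}, which rest on normal forms for wild extensions of degree $p$. Starting from uniformization, H\"ubner and Temkin prove a semicontinuity theorem for local degrees, construct elementary open neighborhoods for each type of point, and glue their skeletons.

More recently, Ducros and Loeser \cite{DL} triangulated stable completions of algebraic curves and obtained henselian rationality as a consequence. Their proof builds on the Hrushovski--Loeser theory \cite{HL}, including retractions onto skeletons, and on the stability theorem.

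We assume neither stability nor any form of uniformization or semistable reduction. The argument does not distinguish between ranks or residue characteristics, and wild extensions never have to be analyzed. From model theory we use only Robinson's 1956 theorem, which is the Nullstellensatz for valued fields.

\subsection{Overview of the paper}
Section~\ref{fieldsec} proves uniformization, in the explicit form of Theorem~\ref{unifth}. Section~\ref{cellsec} recalls the definitions and treats discs and annuli in the projective line. In Section~\ref{triangsec} we show that the sets admitting a triangulation are stable under finite unions and under passing to constructible subsets. By compactness it then suffices to put each point into one such set, which need not be open, and Hensel's lemma does this. In this way semicontinuity, skeletons and the classification of non-divisorial points are avoided. The main result is Theorem~\ref{mainth}. It covers both microbial and discrete ground fields.

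\begin{rem}
Several ingredients are borrowed. The plan of passing from valued fields to curves is that of \cite{Tem} and \cite{HT}. Lemma~\ref{orthlem} is classical, see \cite{Bau}. Controlling the defect by reducing spaces of functions, as in Lemma~\ref{defectlem}, is an old idea; compare \cite[\S5.3.2]{BGR}, \cite{GMP} and the model-theoretic proof of stability in \cite[Appendix~A]{DHLY}. Standard \'etale equations are used for uniformization in \cite{KK}, and the decomposition of the line in \S\ref{linesec} is a version of Holly's \cite{Hol}. Enlarging the ground field to a maximal one is a familiar device, see \cite[Chapter~14]{HL} and \cite[\S4.3]{HT}, and our valuation on $k'K$ is what model theorists call an heir. To our knowledge, the use of this heir to descend uniformization (\S\ref{descentsec}) is new.
\end{rem}

\subsection{Conventions}
Valuations are written multiplicatively and may have any rank, including zero. For a valued field $K$ we write $\cO_K$, $\wt K$ and $K^h$ for its valuation ring, residue field and henselization. Our reference for adic spaces is \cite{Hub}, and $\kappa(x)$ denotes the completed residue field of a point. Henselian degrees are taken between completed residue fields, since it is for these that an \'etale morphism induces finite extensions. Adic curves are of finite type and quasi-separated. The second condition is tacit in \cite{HT} and is needed: a disc with a doubled point of type~4 has no triangulation.

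\section{Uniformization of valued function fields}\label{fieldsec}
In this section $k$ is an algebraically closed valued field and $K/k$ is a \emph{valued function field}, by which we mean a finitely generated extension of valued fields of transcendence degree one.

\subsection{Hensel presentations}

\subsubsection{The statement}
A \emph{Hensel presentation} of $K/k$ consists of elements $t,u\in K$ and a polynomial $Q\in\cO_{k(t)}[\xi]$, not necessarily monic, such that
\[
K=k(t,u),\qquad |u|\le1,\qquad Q(u)=0,\qquad |Q'(u)|=1.
\]
Then $u$ is algebraic over $k(t)$, so $t$ is transcendental over $k$. By Gauss's lemma, $Q$ can be replaced by a factor which is irreducible over $k(t)$.

\begin{theor}\label{unifth}
Every valued function field over an algebraically closed valued field has a Hensel presentation.
\end{theor}

\subsubsection{Background}
Besides Hensel's lemma and Riemann's inequality, the proof uses three classical facts.

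\begin{itemize}
\item[(V1)] A valued field is \emph{maximal} if it has no proper immediate extension. Every valued field has an immediate extension which is maximal \cite{Kru}. In a maximal field $F$, every chain of balls $\{c:|c-a|\le\rho\}$ with $\rho\in|F|$ has a common point \cite[Theorem~4]{Kap}.

\item[(V2)] Let $K$ be a finite extension of a valued field $F$, and let $K_1,\dots,K_m$ be the field $K$ with the various extensions of the valuation. Then $K\otimes_FF^h=\prod K_i^h$, and the map $\bigcap\cO_{K_i}\to\prod\wt K_i$ is onto. The degree $n_i=[K_i^h:F^h]$, the ramification index $e_i$ and the residue degree $f_i$ satisfy $e_if_i\le n_i$. See \cite{End,EP}.

\item[(V3)] Let $k$ be algebraically closed and non-trivially valued. Consider a finite system of conditions $f=0$, $|f|\le|g|$ or $|f|<|g|$, where $f,g$ are polynomials over $k$ in several variables. If it has a solution in a valued extension of $k$, then it has one in $k$ \cite{Rob}.
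\end{itemize}

\subsubsection{Monomial valuations}\label{monsec}
An element $t\in K$ is \emph{residually transcendental} if $|t|=1$ and $\wt t\notin\wt k$, and \emph{value-transcendental} if $|t|\notin|k|$. Since $\wt k$ is algebraically closed and $|k^\times|$ is divisible, in both cases $|\sum a_jt^j|=\max|a_j||t|^j$ for $a_j\in k$. The residue field and the value group of $k(t)$ are $\wt k(\wt t)$ and $|k^\times|$ in the first case, and $\wt k$ and $|k^\times|\times|t|^\ZZ$ in the second.

\subsection{Maximal ground fields}

\subsubsection{Orthogonal bases}
We consider ultrametric norms whose non-zero values lie in an ordered group containing $|k^\times|$. Vectors $v_l$ are \emph{orthogonal} if $\|\sum a_lv_l\|=\max|a_l|\|v_l\|$ for all $a_l\in k$.

\begin{lem}\label{orthlem}
If $k$ is maximal, then every finite-dimensional normed $k$-vector space has an orthogonal basis.
\end{lem}
\begin{proof}
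Let $L$ be a subspace with an orthogonal basis $v_1,\dots,v_d$, and let $v\notin L$. It suffices to find $w\in L$ minimizing $\|v-w\|$, for then $v_1,\dots,v_d,v-w$ are orthogonal. For $w=\sum w_lv_l$, the set of $w'\in L$ with $\|v-w'\|\le\|v-w\|$ is, in coordinates, the product of the sets
\[
B_l(w)=\{c\in k:\ |c-w_l|\,\|v_l\|\le\|v-w\|\}.
\]
For fixed $l$ these sets form a chain, and we need a common point. This is clear if the chain has a smallest member. Otherwise it follows from (V1), because between two members $B'\subsetneq B$ lies the ball $\{c:|c-a|\le|b-a|\}$, where $a\in B'$ and $b\in B\setminus B'$.
\end{proof}

\subsubsection{Absence of defect}
Orthogonal bases allow us to count dimensions after reduction.

\begin{lem}\label{defectlem}
Assume that $k$ is maximal and that $t\in K$ is residually transcendental or value-transcendental. Then, in the notation of {\rm(V2)} with $F=k(t)$, we have $n_i=e_if_i$ for all $i$.
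\end{lem}
\begin{proof}
Let $n=[K:F]=\sum n_i$, and let $L_N\subset K$ be the Riemann--Roch space of $N$ times the pole divisor of $t$. Then $\dim L_N\ge nN+1-g$, where $g$ is the genus of $K$. We will show that
\begin{equation}\label{counteq}
\dim L_N\le\sum_i(e_if_iN+1).
\end{equation}
Letting $N\to\infty$ gives $n\le\sum e_if_i$, which proves the lemma.

View the valuations $|\ |_i$ of the fields $K_i$ as taking values in the divisible hull of $|F^\times|$, put $\|v\|=\max_i|v|_i$, and fix an orthogonal basis of $L_N$. The characteristic polynomial $\xi^n+c_1\xi^{n-1}+\dots+c_n$ over $F$ of an element $v\in L_N$ satisfies
\begin{equation}\label{chareq}
c_j\in k[t],\qquad\deg c_j\le jN,\qquad|c_j|\le\|v\|^j.
\end{equation}
Indeed, $v$ is integral over $k[t]$, the element $v/t^N$ is integral over $k[1/t]$, and each conjugate of $v$ has absolute value $|v|_i$ for some $i$.

Let $t$ be residually transcendental. All norms lie in $|k|$, so we may scale the basis vectors to norm one. By orthogonality their images in $\prod\wt K_i$ are linearly independent over $\wt k$. Reducing the characteristic polynomial and using \eqref{chareq}, we see that the $i$-th component of each image has poles bounded by $N$ times the pole divisor of $\wt t$ in the function field $\wt K_i$. This bound is a divisor of degree $f_iN$, so such functions form a space of dimension at most $f_iN+1$. This gives \eqref{counteq}.

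Let $t$ be value-transcendental. Then $\wt K_i=\wt k$ and $|K_i^\times|=|k^\times|\times|t|^{\ZZ/e_i}$. A non-zero $v\in L_N$ is a root of its characteristic polynomial, so $|c_j|=\|v\|^j$ for some $j$. By \eqref{chareq} we may therefore scale each basis vector to norm $|t|^q$ with a rational $q\in[0,N]$. Fix $q$, let $I_q=\{i:qe_i\in\ZZ\}$, and for $i\in I_q$ choose $\pi_i\in K$ with $|\pi_i|_i=|t|^q$. If $\|v\|\le|t|^q$ and the residue of $v/\pi_i$ in $\wt K_i$ vanishes for all $i\in I_q$, then $\|v\|<|t|^q$. So these residues send the basis vectors of norm $|t|^q$ to linearly independent elements of $\wt k^{I_q}$. Summing $\#I_q$ over $q\in[0,N]$ gives $\sum_i(e_iN+1)$, and \eqref{counteq} follows.
\end{proof}

\begin{cor}\label{maxcor}
Theorem~\ref{unifth} holds when $k$ is maximal.
\end{cor}
\begin{proof}
The extension $K/k$ is not immediate, so $K$ is finite over a field of one of the two kinds in \S\ref{monsec}. In the first case $\wt K$ is a function field over the perfect field $\wt k$, and we let $t$ lift a separating element. In the second case $|K^\times|/|k^\times|$ is torsion free and contains $\ZZ$ with finite index, so it is cyclic, and we let $|t|$ generate it. Let $F=k(t)$, and let $K_1$ be $K$ with the given valuation. In both cases $e_1=1$ and $\wt K_1/\wt F$ is separable. By Lemma~\ref{defectlem}, $n_1=f_1$.

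Choose $u\in\bigcap\cO_{K_i}$ whose residue in $\wt K_1$ is a non-zero generator $\wt u$ over $\wt F$ and whose other residues vanish. The characteristic polynomial $Q$ of $u$ over $F$ is the product of its characteristic polynomials in the extensions $K_i^h/F^h$. Hence $Q\in\cO_F[\xi]$, and $\wt Q$ is the minimal polynomial of $\wt u$ times a power of $\xi$. Thus $\wt u$ is a simple root of $\wt Q$, that is, $|Q'(u)|=1$. Finally, a characteristic polynomial with a simple root is the minimal polynomial, so $K=F(u)$.
\end{proof}

\subsection{Arbitrary ground fields}\label{descentsec}
We now prove Theorem~\ref{unifth}. A trivially valued field is maximal, so assume that $k$ is non-trivially valued. Let $k'$ be a maximal immediate extension of $k$. It is algebraically closed, because all its algebraic extensions are immediate.

\subsubsection{Going up}
Let $I$ be the set of finite subsets of $k'$. By (V3), for each $i\in I$ there is a map $\sigma_i\colon i\to k$ which fixes $i\cap k$ and preserves all relations $a+b=c$, $ab=c$, $|a|\le|b|$ and $|a|<|b|$ that hold among the elements of $i$. Choose an ultrafilter on $I$ containing the sets $\{i:a\in i\}$ for all $a\in k'$, and let $k^*\subset K^*$ be the corresponding ultrapowers of $k\subset K$. Thus $K^*$ is the valued field of families in $K^I$, where an equation or inequality holds if it holds for almost all $i$ in the sense of the ultrafilter.

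The field $K$ lies in $K^*$ diagonally, and $a\mapsto(\sigma_i(a))_i$ is a $k$-embedding of valued fields $k'\hookrightarrow k^*$. Write $K=k(z_1,\dots,z_r)$ and put
\[
K'=k'(z_1,\dots,z_r)\subset K^*.
\]
No element of $K\setminus k$ lies in $k^*$, so $K'\ne k'$. Hence $K'/k'$ is a valued function field, and by Corollary~\ref{maxcor} it has a Hensel presentation $(t,u,Q)$.

\subsubsection{Going down}
Write $Q=G(t)^{-1}\sum_jG_j(t)\xi^j$ and $z_l=A_l(t,u)/B_l(t,u)$, where $G,G_j,A_l,B_l$ are polynomials over $k'$. The following finitely many relations hold in $K^*$:
\begin{gather*}
|u|\le1,\qquad\sum_jG_j(t)u^j=0,\qquad
|G_j(t)|\le|G(t)|=\Big|\sum_jjG_j(t)u^{j-1}\Big|\ne0,\\
z_lB_l(t,u)=A_l(t,u),\qquad B_l(t,u)\ne0.
\end{gather*}
Represent $t$ and $u$ by families in $K$, the coefficients of the polynomials by families in $k$, and each $z_l$ by the constant family. At almost every index all these relations hold in $K$. At any such index they give a Hensel presentation of $K/k$. This proves Theorem~\ref{unifth}.\qed

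\begin{rem}
If $K/k$ is immediate, then so is $K^*/k^*$, but $K'/k'$ is not: it acquires a new value or residue from $k^*$. The descent works because the definition of a Hensel presentation does not mention the type of the valuation. For immediate $K/k$, Hensel's lemma then gives $K^h=k(t)^h$, which is henselian rationality over an algebraically closed field.
\end{rem}

\section{Discs and annuli}\label{cellsec}
From now on $(k,k^+)$ is an algebraically closed affinoid field, $S=\Spa(k,k^+)$ and $s\in S$. Either $k$ is \emph{discrete}, or it is \emph{microbial} and has a topologically nilpotent unit $\varpi$. Completing $k$ changes nothing and keeps it algebraically closed, so we assume that it is complete. We give $k$ the valuation $|\ |$ of the point $s$.

\subsection{Adic curves}

\subsubsection{Fibers}
Let $X$ be a smooth $S$-curve. A point $x\in X_s$ is \emph{classical} if $\kappa(x)=k$, and \emph{divisorial} if the residue field of $\kappa(x)$ is larger than $\wt k$. The space $X_s$ is spectral. We will often use two properties of spectral spaces: a cover of a constructible set by constructible sets has a finite subcover, and the closure of a constructible set consists of the specializations of its points.

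\subsubsection{Algebraic curves}
Let $C$ be a smooth connected projective $k$-curve with function field $K$, let $C^\ad$ be the associated $S$-curve, and let $C_s$ be its fiber. The classical points of $C_s$ are the points of $C(k)$. The other points are the valuations of $K$ extending $|\ |$, subject in the microbial case to the continuity condition $|\varpi|^n\to0$. The topology is generated by the complements of classical points and by the quasi-compact open sets $\{|h|\le1\}$ with $h\in K$. In particular, the sets $\{|h|<1\}$ are closed and constructible. The next lemma is standard.

\begin{lem}\label{alglem}
The curve $X$ is a finite union of quasi-compact open subspaces, each isomorphic to an open subspace of some $C^\ad$.
\end{lem}
\begin{proof}
It suffices to embed $X$ locally into the adic space of a smooth affine curve. If $k$ is discrete, then $X$ is locally $\Spa(A,A^+)$, where $A$ is a smooth $k$-algebra and $A^+$ is the integral closure of a finitely generated $k^+$-subalgebra. This is open in $(\Spec A)^\ad$.

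Let $k$ be microbial. By \cite[1.6.10 and 1.7.1]{Hub}, $X$ is locally the zero locus $X_f$ of power series $f_1,\dots,f_n$ on the closed unit polydisc over $S$ with coordinates $z_0,\dots,z_n$, where $J_f=\det(\partial f_i/\partial z_j)_{1\le i,j\le n}$ is invertible on $X_f$. Write $1=aJ_f+\sum a_if_i$. For all tuples $g$ of polynomials close enough to $f$, this identity shows that $J_g$ is invertible on $X_g$ and that the residue norm of its inverse is bounded independently of $g$. So for $g$ close to $f$, Newton's method with $z_0$ fixed gives morphisms $X_f\to X_g$ and $X_g\to X_f$ which move the coordinates as little as we wish. They are mutually inverse by the uniqueness of nearby solutions. Finally, $X_g$ is open in the adic space of the smooth affine curve $\{g=0,\ J_g\ne0\}$.
\end{proof}

\subsection{Cells and triangulations}
We recall the notions of \cite[\S\S4.5, 4.7]{HT}.

\subsubsection{$h$-isomorphisms}
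Let $T\subseteq X_s$ and $D\subseteq\PP^1_s$, and let $t$ be an \'etale morphism from an open neighborhood of $T$ in $X$ to $\PP^1_S$. Then $t\colon T\to D$ is an \emph{$h$-isomorphism} if $T$ is an open subset of $t^{-1}(D)$, the map $T\to D$ is bijective, and $\kappa(x)^h=\kappa(t(x))^h$ for all $x\in T$. Since \'etale morphisms are open \cite[1.7.8]{Hub}, an $h$-isomorphism is a homeomorphism. It preserves value groups, classical points and divisorial points, and it restricts to an $h$-isomorphism over any subset of $D$.

\subsubsection{Cells}
A \emph{standard cell} is a disc $\{|t|<R\}$ or an annulus $\{r<|t|<R\}$ in $\PP^1_s$, where $r,R\in|k|$ and $0\le r<R$. A \emph{cell} is a subset $T\subseteq X_s$ admitting an $h$-isomorphism onto a standard cell, called a \emph{coordinate}. We call $T$ an \emph{$h$-disc} or an \emph{$h$-annulus} accordingly. As in \cite{HT}, punctured discs ($r=0$) count as annuli.

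If $D$ is constructible, then $T$ is quasi-compact, so it is cut out of $t^{-1}(D)$ by a quasi-compact open set and is constructible too. Thus the only non-constructible cells are the punctured discs over a microbial field, and these are increasing unions of constructible cells.

\subsubsection{Triangulations}
A \emph{triangulation} of a subset $W\subseteq X_s$ is a finite set $V\subseteq W$ of classical and divisorial points such that $W\setminus V$ has a partition into cells, each closed in $W\setminus V$. Given $V$, we fix such a partition, together with coordinates, and speak of the \emph{cells of $V$}.

\subsection{The projective line}\label{linesec}

\subsubsection{Residue classes}\label{classsec}
For $a\in k$ and $\rho\in|k|$, let $p_{a,\rho}\in\PP^1_s$ be the point given by $|\sum c_j(t-a)^j|=\max|c_j|\rho^j$. For $\rho=0$ it is the classical point $a$. For $\rho>0$, the \emph{residue classes} at $p_{a,\rho}$ are the sets $\{|t-b|<\rho\}$ with $|b-a|\le\rho$, and the set $\{|t-a|>\rho\}$, which contains $\infty$.

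If $|\ |$ is non-trivial, the sets $\{|t-a|\le\gamma\}$ with $\gamma\in|k^\times|$ form a basis of neighborhoods of $a$. If it is trivial, every neighborhood of $a$ contains the $(t-a)$-adic valuation. In either case $a$ lies in the closure of any punctured disc around it.

\begin{lem}\label{classlem}
{\rm(i)} The divisorial points of $\PP^1_s$ are the points $p=p_{a,\rho}$ with $\rho>0$.

{\rm(ii)} The residue classes at $p$ are closed constructible $h$-discs, and they partition $\PP^1_s\setminus\{p\}$. In particular, $p$ has no proper generization.

{\rm(iii)} Each residue class contains a non-classical specialization of $p$. If $|\ |$ is non-trivial, it contains no other specialization of $p$.
\end{lem}
\begin{proof}
(i) At a divisorial point no $t-a$ is value-transcendental, by \S\ref{monsec}. Suppose that no $(t-a)/c$ is residually transcendental either. Then each $t-a$, and hence each non-zero rational function, has the form $c(1+\varepsilon)$ with $c\in k$ and $|\varepsilon|<1$. So the residue field is $\wt k$, a contradiction.

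(ii) Each class is taken to a standard disc by an automorphism of $\PP^1$. At a point lying in no class, $(t-a)/c$ is residually transcendental for $|c|=\rho$, so this point is $p$.

(iii) By a change of coordinate we may consider the class $\{|t|<1\}$ at $p_{0,1}$. By \S\ref{monsec} there is exactly one point with $\gamma<|t|<1$ for all $\gamma<1$ in $|k|$. Its valuation refines that of $p$, so it is a specialization of $p$. The conditions $|t|>\gamma$ with $0<\gamma<1$ are closed and hold at $p$, which gives uniqueness.
\end{proof}

\subsubsection{Joins}
Order the points $p_{a,\rho}$ by inclusion of the corresponding balls. Any two of them have a \emph{join}
\[
p_{a,\rho}\vee p_{b,\sigma}=p_{a,\max(\rho,\sigma,|a-b|)}.
\]
The \emph{hole} of the annulus $\{r<|t|<R\}$ is the point $p_{0,r}$, and a disc has no hole. Let $F$ be a finite set of classical and divisorial points in a standard cell $D$. We denote by $F^\vee$ the set of points of $D$ of the form $p\vee q$, where each of $p,q$ is a point of $F$ or the hole. The join of finitely many points is already the join of two of them, so $F\subseteq F^\vee=(F^\vee)^\vee$.

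\begin{lem}\label{linelem}
Let $D$ be a standard cell.

{\rm(i)} For any $F$ as above, $F^\vee$ is a triangulation of $D$.

{\rm(ii)} The space $D$ is connected.
\end{lem}
\begin{proof}
(i) We may assume that $F=F^\vee$ and use induction on $\#F$. If $F$ is non-empty, it has a largest element $p=p_{a,\rho}$, and we can take $a=0$ when $D$ is an annulus. Split $D\setminus\{p\}$ into the annulus $\{\rho<|t-a|<R\}$ and, if $\rho>0$, the sets $D\cap\{|t-b|<\rho\}$ with $|b-a|\le\rho$. Each piece is a translate of a standard cell and is closed in $D\setminus\{p\}$. It meets $F$ in a smaller set $F'$ which satisfies $F'=(F')^\vee$ in that piece. So the induction hypothesis applies.

(ii) By passing to increasing unions, it suffices to treat constructible $D$. Then a clopen subset $Z\subseteq D$ is a Boolean combination of finitely many classical points and sets $\{|h|\le1\}$ with $h\in k(t)^\times$. We show that in any standard cell, a clopen set of this form is empty or everything. Choose $F=F^\vee$ containing those of the classical points, zeros and poles involved that lie in $D$, and use the same induction.

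If $F$ is empty, then on $D$ each $|h|$ has the form $\gamma|t|^n$, with $n=0$ if $D$ is a disc. This settles the case of a disc. An annulus is cut by finitely many circles $\{|t|=\rho_i\}$ into smaller annuli so that $Z$ is a union of some of these circles and annuli. The point $p_{0,\rho_i}$ has a specialization in both adjacent annuli, so $Z$ contains all the parts or none.

If $F$ is non-empty, then by induction each piece of $D\setminus\{p\}$ lies in $Z$ or in its complement. The piece either contains a specialization of $p$ or, when $p$ is classical, has $p$ in its closure. Hence it lies in $Z$ if and only if $p$ does.
\end{proof}

\subsubsection{Refinements}
Coordinates transport the lemma, and the notation $F^\vee$, to arbitrary cells.

\begin{cor}\label{refinecor}
Let $V$ be a triangulation of $W\subseteq X_s$.

{\rm(i)} If $F\subseteq W$ is a finite set of classical and divisorial points, then
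\[
V[F]=V\cup\bigcup_T(F\cap T)^\vee,
\]
where $T$ runs over the cells of $V$, is a triangulation of $W$ containing $F$. If the cells of $V$ are constructible, then so are those of $V[F]$, provided that $k$ is discrete or $F$ consists of divisorial points.

{\rm(ii)} Any cell $T'\subseteq W\setminus V$ lies in a single cell of $V$.
\end{cor}
\begin{proof}
Part (i) follows from Lemma~\ref{linelem}(i), whose proof creates punctures only at classical points of $F$. In (ii) we may assume that $T'$ is constructible. Every cell is a union of constructible sets, so $T'$ is covered by finitely many cells of $V$. Their traces on $T'$ are closed and disjoint, and $T'$ is connected.
\end{proof}

\section{Triangulations of adic curves}\label{triangsec}
Call a subset of $X_s$ \emph{triangulable} if it is constructible and has a triangulation with constructible cells. For example, $\PP^1_s$ is triangulable by Lemma~\ref{classlem}(ii). The notion does not change when $X$ is replaced by a quasi-compact open subspace containing the subset. We first show that it is local for the constructible topology and then verify it locally.

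\subsection{Triangulable sets}

\subsubsection{Boundaries}
Specializations enter or leave a constructible set at only finitely many places.

\begin{lem}\label{boundlem}
For any constructible $Z\subseteq X_s$ there is a finite set $\partial Z\subset X_s$ of classical and divisorial points, all divisorial if $k$ is microbial, with the following property. If $y$ is a specialization of $x$ and $x,y\notin\partial Z$, then $x\in Z$ if and only if $y\in Z$.
\end{lem}
\begin{proof}
An open set containing $y$ contains $x$, so by Lemma~\ref{alglem} we may assume that $X=C^\ad$. The property is preserved by Boolean operations. Hence it suffices to check it for a classical point and for a set $\{|h|\le1\}$ with $h\in K\setminus k$.

For $Z=\{a\}$ take $\partial Z=\{a\}$ if $k$ is discrete. If $k$ is microbial we can take $\partial Z=\emptyset$. Indeed, $a$ is closed, and it has no proper generization: at any generization a local parameter at $a$ is bounded by all $|\varpi|^n$, so it vanishes.

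For $Z=\{|h|\le1\}$ take the finite set of divisorial points $h^{-1}(p_{0,1})$. Since $Z$ is open, $y\in Z$ implies $x\in Z$. If $x\in Z\setminus\partial Z$, then $|h-a|<1$ at $x$ for some $a\in\cO_k$. This condition is closed, so $y\in Z$.
\end{proof}

\subsubsection{Subsets and unions}
By Corollary~\ref{refinecor}(i), boundary points can be added to a triangulation while keeping its cells constructible. This is all that is needed for gluing.

\begin{prop}\label{idealprop}
{\rm(i)} A constructible subset of a triangulable set is triangulable.

{\rm(ii)} A finite union of triangulable sets is triangulable.
\end{prop}
\begin{proof}
(i) Let $Z\subseteq W$, and choose a triangulation $V$ of $W$ with constructible cells which contains $W\cap\partial Z$. For each cell $T$, the sets $T\cap Z$ and $T\setminus Z$ are constructible and stable under specialization in $T$, so they are closed in $T$. As $T$ is connected, one of them is empty. Thus $V\cap Z$ is a triangulation of $Z$.

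(ii) By (i) it suffices to treat a disjoint union $W=W_1\sqcup W_2$. Choose triangulations of $W_1$ and $W_2$ with constructible cells whose union $V$ contains $W\cap(\partial W_1\cup\partial W_2)$. Let $T\subseteq W_i$ be one of the cells, and let $y\in W\setminus V$ lie in its closure. Then $y$ is a specialization of a point $x\in T$, and $x,y\notin\partial W_i$. Hence $y\in W_i$, and therefore $y\in T$. So all the cells are closed in $W\setminus V$.
\end{proof}

\subsection{Local structure}
In this subsection $C$ is a smooth connected projective $k$-curve with function field $K$.

\subsubsection{Charts}
Hensel's lemma has the following geometric form.

\begin{lem}\label{hensellem}
Let $K=k(t,u)$, let $Q=\sum c_j\xi^j\in k(t)[\xi]$ be irreducible with $Q(u)=0\ne Q'(u)$, and let $b\in\cO_k$. Consider the constructible sets
\begin{align*}
D_b&=\{|t|\le1,\ |c_j|\le1\text{ for all }j,\ |Q(b)|<1,\ |Q'(b)|=1\}\subseteq\PP^1_s,\\
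T_b&=t^{-1}(D_b)\cap\{|u-b|<1\}\subseteq C_s.
\end{align*}
Then $t\colon T_b\to D_b$ is an $h$-isomorphism.
\end{lem}
\begin{proof}
Let $\Omega\subseteq\Aff^1_k$ be the complement of the poles of the $c_j$. The curve $Y=\{Q=0,\ Q'\ne0\}\subset\Omega\times\Aff^1_k$ is \'etale over $\Omega$ with generic fiber $\Spec K$. So it is the open subscheme of $C$ on which $t,u$ and the $c_j$ are regular and $Q'(u)\ne0$. On $T_b$ we have $|Q'(u)|=|Q'(b)|=1$. Hence $T_b\subseteq Y^\ad$, where $t$ is \'etale.

The points $x\in Y^\ad$ over a point $y\in D_b$ correspond to the conjugacy classes of simple roots of $Q$ over $\kappa(y)^h$, and such a root generates $\kappa(x)^h$ over $\kappa(y)^h$. By Hensel's lemma exactly one root satisfies $|\xi-b|<1$, and it is simple and lies in $\kappa(y)^h$. This gives bijectivity and the condition on henselizations.

Finally, write $Q=Q(b)+(\xi-b)H$. On $t^{-1}(D_b)\cap Y^\ad$ the coefficients of $H$ are bounded by $1$, and $|u-b||H(u)|=|Q(b)|<1$. If $|u-b|<1$, then $|H(u)|=|H(b)|=1$. If $|u-b|\ge1$, then $|H(u)|<1$. So $T_b$ is cut out by the open condition $|H(u)|\ge1$.
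\end{proof}

\subsubsection{Constructible neighborhoods}
This is the only place where Section~\ref{fieldsec} is needed beyond \S\ref{monsec}.

\begin{prop}\label{localprop}
Every point $x\in C_s$ lies in a triangulable subset of $C_s$.
\end{prop}
\begin{proof}
The functions $h\in K$ which satisfy $|h|\le1$ at $x$ form a valuation ring of $K$ extending $\cO_k$, and its maximal ideal is given by $|h|<1$ at $x$. This is true also for classical $x$, where the residue field of this ring is $\wt k$. Apply Theorem~\ref{unifth} to this valuation, and let $(t,u,Q)$ be a Hensel presentation with $Q$ irreducible.

Suppose that $x$ is not divisorial. Replacing $t$ by $1/t$ if necessary, assume that $|t|\le1$ at $x$. The residue field is $\wt k$, so $|u-b|<1$ at $x$ for some $b\in\cO_k$. Then $x\in T_b$. The set $D_b\subseteq\PP^1_s$ is triangulable by Proposition~\ref{idealprop}(i), and so $T_b$ is triangulable by Lemma~\ref{hensellem}.

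Suppose that $x$ is divisorial. Then so is $t(x)$, and after an affine change of $t$ we have $t(x)=p_{0,1}$. Multiplying $Q$ by a common denominator of Gauss norm one, we achieve that $Q\in\cO_k[t][\xi]$. The constructible set
\[
W=\{|t|\le1,\ |u|\le1,\ |Q'(u)|=1\}
\]
contains $x$, and $V=W\cap t^{-1}(p_{0,1})$ is a finite set of divisorial points. At a point of $W\setminus V$ the residue of $t$ is some $\wt a\in\wt k$. The residue of $u$ is then a simple root $\wt b$ of $\wt Q(\wt a,\xi)$, so it lies in $\wt k$ too. Choosing lifts $a,b\in\cO_k$ for each such pair $(\wt a,\wt b)$, we obtain a partition of $W\setminus V$ into the closed constructible sets $\{|t-a|<1,\ |u-b|<1\}$. Each of them is the part of $T_b$ over the disc $\{|t-a|<1\}\subseteq D_b$, so it is an $h$-disc by Lemma~\ref{hensellem}.
\end{proof}

\subsection{Global structure}

\subsubsection{Forced points}
The existence of triangulations is now immediate. For the minimality statement we need one more lemma, which shows that joins cannot be left out.

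\begin{lem}\label{forcedlem}
Let $V\subseteq V'$ be triangulations of $X_s$, let $T$ be a cell of $V$ with coordinate $t\colon T\to D$, and let $z\in T\setminus V'$ be divisorial. Then all but at most two residue classes at $t(z)$ are contained in $t(T\setminus V')$.
\end{lem}
\begin{proof}
The valuation of $k$ is non-trivial, as otherwise cells contain no divisorial points. Let $T'$ be the cell of $V'$ containing $z$, with coordinate $t'\colon T'\to D'$. By Corollary~\ref{refinecor}(ii), $T'\subseteq T$. We first note the following.
\begin{itemize}
\item[$(*)$] For $y\in T'$, every proper non-classical specialization of $t(y)$ in $\PP^1_s$ is the image of a specialization of $y$ in $T'$.
\end{itemize}
Indeed, such a point lies in $D$, which is closed up to a puncture, and it is not divisorial by Lemma~\ref{classlem}(ii). So its preimage in $T$ lies outside $V'$, and $T'$ is closed in $X_s\setminus V'$.

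At most two residue classes at $t'(z)$ are not contained in $D'$, namely those of $\infty$ and of the hole. Remove them from $\PP^1_s$, and let $N\subseteq T'$ be the preimage of what is left. Then $N$ is open in $X_s$ and quasi-compact, so $t(N)$ is open in $\PP^1_s$ and quasi-compact. Moreover, $N\setminus\{z\}$ is a union of $h$-discs which are closed in $T'$.

We claim that for each of these $h$-discs $E$, the set $t(E)$ is stable under specialization in $\PP^1_s$. By $(*)$ we need only consider $y\in E$ such that $t(y)$ has a proper classical specialization $a$. By \S\ref{classsec} this means that $|t-a|$ is non-zero at $y$ but smaller than all of $|k^\times|$, and this condition determines $a$. The value group at $y$ is generated by $|k^\times|$ and the values $|t'-a'|$ with $a'\in k$, each of which is bounded above by an element of $|k^\times|$. So some $|t'-a'|$ is also smaller than all of $|k^\times|$, and $t'(y)$ specializes to $a'$. The residue class $t'(E)$ is closed, so $y$ has a classical specialization in $E$. Its image under $t$ must be $a$, which proves the claim.

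Now let $B$ be a residue class at $t(z)$. The set $t(N)\cap B$ is open in $B$, constructible and stable under specialization. Since $B$ is connected, either $B\subseteq t(N)$ or $B\cap t(N)=\emptyset$. By Lemma~\ref{classlem}(iii) and $(*)$, $B$ contains the image of a specialization of $z$ in $T'$. By the same lemma applied to $t'$, at most two of these specializations lie outside $N$. So all but at most two classes $B$ lie in $t(N)\subseteq t(T\setminus V')$.
\end{proof}

\subsubsection{The main theorem}
We can now prove the theorem of H\"ubner and Temkin.

\begin{theor}\label{mainth}
Let $X$ be a smooth curve over $S=\Spa(k,k^+)$, where $k$ is an algebraically closed affinoid field. Fix $s\in S$ and a finite set $V_0$ of classical and divisorial points of $X_s$.

{\rm(i)} Some triangulation of $X_s$ contains $V_0$.

{\rm(ii)} If $V_0$ contains a triangulation of $X_s$, then among the triangulations containing $V_0$ there is a smallest one.
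\end{theor}
\begin{proof}
(i) By Proposition~\ref{localprop} and the compactness of the constructible topology, each $C_s$ is a finite union of triangulable sets. By Proposition~\ref{idealprop}, all its constructible subsets are triangulable. Lemma~\ref{alglem} then shows that $X_s$ is a finite union of triangulable sets, so it has a triangulation $V$. The triangulation $V[V_0]$ contains $V_0$.

(ii) Let $V\subseteq V_0$ be a triangulation. We claim that $V[V_0]$ lies in every triangulation $V'\supseteq V_0$. Suppose not. Then there are a cell $T$ of $V$, which we identify with a standard cell, and a point $z=p\vee q$ in $T\setminus V'$, where each of $p,q$ is a point of $V_0\cap T$ or the hole of $T$. None of $p,q,\infty$ belongs to $T\setminus V'$. In particular $z\ne p,q$, so $z$ is divisorial and $p,q,\infty$ lie in three different residue classes at $z$. This contradicts Lemma~\ref{forcedlem}.
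\end{proof}

\begin{rem}
For microbial $k$, which is the setting of \cite[\S4.7]{HT}, the constructible cells of a triangulation $V$ of $X_s$ are closed in $X_s$ itself, as required there. The reason is that no point of $V$ has a proper generization. For classical points we saw this in Lemma~\ref{boundlem}. If $x$ generizes a divisorial point $y\in C_s$, choose $h\in K$ with $h(y)=p_{0,1}$. Then $h(x)=p_{0,1}$ as well. So the valuation rings of $x$ and $y$ are nested and extend the same valuation ring of $k(h)$, and hence they coincide.
\end{rem}

\end{document}
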